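\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{A short analysis of the first Karp--Sipser algorithm on random graphs with degrees three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anastos and Frieze proved that, on a random graph with degrees in $\{3,4\}$, the first algorithm of Karp and Sipser finds a matching of size $n/2-O(\log n)$ w.h.p., and that a variant finds a (near) perfect matching in linear time. We give a short proof of both statements. One edge count replaces their classification of local configurations, and two polynomial identities replace the numerical estimates in their verification of Tutte's condition.
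\end{abstract}

\section{Introduction}
A matching is a set of pairwise disjoint edges. In a graph on $n$ vertices it is \emph{(near) perfect} if it has $\lfloor n/2\rfloor$ edges. Micali and Vazirani \cite{MV} showed how to find a maximum matching in time $O(|E||V|^{1/2})$, which is $O(n^{3/2})$ for bounded degrees. A recent preprint \cite{OAI}, not used here, announces randomized time $(|V|+|E|)^{1+o(1)}$. On sparse random graphs one can aim for linear time.

Karp and Sipser \cite{KS} introduced two greedy procedures, known as Algorithms 1 and 2. Both match a vertex of degree one to its neighbor whenever they can. Algorithm 2 otherwise matches a random edge. It was analyzed on $G_{n,m}$ by Aronson, Frieze and Pittel \cite{AFP} and for fixed degree sequences by Bohman and Frieze \cite{BF}, and it underlies the linear expected time algorithm of Chebolu, Frieze and Melsted \cite{CFP}. On a random cubic graph it leaves about $n^{1/5}$ vertices uncovered \cite{FRS}. Algorithm 1 also eliminates vertices of degree two, by contraction. Anastos and Frieze \cite{AF} showed that it does much better, and Anastos \cite{A} extended their work to regular graphs of any fixed degree. We give a new proof of their theorem.

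\begin{thm}[Anastos and Frieze]\label{main}
Let $G$ be chosen uniformly from the simple graphs on $[n]$ with a given degree sequence, all of whose terms are $3$ or $4$.
\begin{enumerate}[(a)]
\item W.h.p.\ Algorithm 1 outputs a matching of size $n/2-O(\log n)$.
\item A modification of Algorithm 1 always outputs a maximum matching and has expected running time $O(n)$. W.h.p.\ it runs in time $O(n)$ and the matching is (near) perfect.
\end{enumerate}
\end{thm}

The outline of the proof is due to \cite{AF}: group the actions of the algorithm, show that the excess of the degrees over four drifts downwards, and finish with an exact algorithm on about $n^{2/3}$ vertices. We replace the two long parts of their argument. They sort the groups of actions into seven types by a case analysis, and then compute the drift type by type. We use one count of edges (Lemma \ref{local}) and need no types. They prove that a (near) perfect matching exists by factorial and entropy estimates that end in numerical checks. We use a product with one factor per vertex (Lemma \ref{hall}), and the failure probability improves from $O(n^{-3/4})$ to $O(1/n)$.

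No lemma of \cite{AF} is assumed. Besides \cite{MV}, we use only the configuration model, the Azuma--Hoeffding inequality and the Gallai--Edmonds theorem.

\section{The Algorithm}
Algorithm 1 has two phases. {\sc Reduce} shrinks the graph until nothing is left, and {\sc Construct} retraces these steps while building a matching.

\subsection{Idea of proof}
Deleting an edge from a graph of minimum degree three creates at most two vertices of degree two. Unless there are two short cycles nearby, a few contractions restore minimum degree three and no vertex is wasted. If $N$ vertices remain and the degrees are small, two such cycles have probability about $N^{-2}$, which is summable. The degrees stay small because each deletion at a vertex of degree above four removes one unit of excess, while the ensuing contraction returns at most about half a unit on average.

\subsection{Details}
We use the configuration model \cite{Bol}. A vertex of degree $d$ is a cell of $d$ points, and the edges form a pairing of all the points. Two parallel edges count as a cycle. Call a random graph \emph{uniform} if its pairing is uniformly distributed over the loopless pairings of its cells.

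When the degrees lie in $\{3,4\}$, a random pairing is simple with probability bounded away from zero, and conditional on this it gives each simple graph with equal probability \cite{Bol}. So we may take $G$ to be uniform: conditioning on simplicity multiplies failure probabilities and expected times by $O(1)$.

To \emph{contract} a set of vertices is to delete all edges among them and merge their remaining points into one cell. A contraction is \emph{good} if it merges three vertices. Here is the form of Algorithm 1 specified in \cite{AF}.

\medskip\noindent\textbf{Algorithm} {\sc Reduce}. While the graph is nonempty, use the first rule that applies.
\begin{enumerate}
\item[(R0)] Delete a vertex of degree 0.
\item[(R1)] Delete a random vertex of degree 1 together with its neighbor.
\item[(R2)] Choose a random vertex of degree 2, the \emph{center}, and contract it with its neighbors.
\item[(R3)] Choose a random vertex $v$ of maximum degree and delete a random edge $e=uv$ at $v$. If $u$ now has degree 2 and both its edges lead to one vertex $w$, contract $\{u,v,w\}$. This is an \emph{auto correction} at $u$. Otherwise make the same test at $v$.
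\end{enumerate}

\noindent\textbf{Algorithm} {\sc Construct}. Start with a matching of the graph at which {\sc Reduce} stopped, and undo the actions in reverse order.
\begin{itemize}
\item On undoing (R1), add the pendant edge to the matching.
\item On undoing a good contraction of a path $ayb$ with center $y$, the matching misses $y$ and at least one of $a,b$. Match $y$ to such a vertex. An auto correction at $u$ is treated as the contraction of the path $vuw$, which uses $e$, and symmetrically at $v$.
\item On undoing any other action, keep the same matching.
\end{itemize}

\subsection{Grouping the actions of {\sc Reduce}}
A \emph{round} (a hyperaction in \cite{AF}) consists of one use of (R3) and all actions before the next use. It starts from a loopless graph of minimum degree at least 3. Its \emph{record} lists its actions, with the vertices chosen and the pairs deleted. A round is \emph{clean} if, after the deletion of $e$, it consists of at most four good contractions, counting any auto correction. As in \cite{AF}, the \emph{excess} of a graph $\G$ is
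\[
\ex(\G)=\sum_{x\in V(\G)}\max\{d(x)-4,0\}.
\]

\begin{lem}\label{clean}
A clean round removes at most $8$ vertices and raises the excess by at most $8$. Undoing it does not change the number of uncovered vertices.
\end{lem}
\begin{proof}
A good contraction replaces vertices of degrees $2,d,d'$ by one of degree at most $d+d'-2$, so it raises the excess by at most 2. Undoing it adds two vertices and one matching edge.
\end{proof}

\subsection{Controlling the excess}
Call a graph on $N$ vertices \emph{admissible} if its minimum degree is at least 3 and its excess is at most $\log^3N$. The notation $\tO$ hides a fixed power of $\log N$. Lemmas \ref{round}, \ref{redraw} and \ref{epoch} are proved in Section \ref{proofs}. In the first two, $\G$ is an admissible uniform graph on $N$ vertices, and one round turns it into $\G'$.

\begin{lem}\label{round}
\begin{enumerate}[(a)]
\item The round is clean with probability $1-\tO(N^{-2})$.
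\item Let $\xi=\max\{\ex(\G')-\ex(\G),-1\}$ if the round is clean, and $\xi=-1$ otherwise. If $\ex(\G)>0$, then $\E\xi\le-\frac12+o(1)$.
\end{enumerate}
\end{lem}

The test in (R3) can inspect edges that survive the round, so $\G'$ need not be exactly uniform. The next lemma removes this small bias.

\begin{lem}\label{redraw}
There is a random graph $\G^*$ on the cells of $\G'$ that is uniform conditional on any clean record, and satisfies
\[
\pr(\text{the round is clean and }\G^*\ne\G')=\tO(N^{-2}).
\]
\end{lem}

We analyze the \emph{redrawn process}, which passes $\G^*$ to the next round in place of $\G'$. A round \emph{fails} if it is not clean or if $\G^*\neq\G'$. Until a round fails, this process is a run of {\sc Reduce}. We shall condition only on records, so the current graph is always uniform.

An \emph{epoch} starts at a graph of excess zero, with $N$ vertices say, and ends after the first round that again leaves excess zero. We cut the epoch short, and stop the process, if a round is not clean or if $\lceil\log^2N\rceil$ rounds pass without such a return. The epoch \emph{succeeds} if it is not cut short and none of its rounds fails.

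\begin{lem}\label{epoch}
An epoch that starts from a uniform graph on $N$ vertices succeeds with probability $1-\tO(N^{-2})$. Its number of rounds $T$ satisfies $\E T^2=O(1)$.
\end{lem}

Let $\omega<n/2$ exceed a large constant, and let $\G_\omega$ be the first graph between rounds that has excess zero and at most $2\omega$ vertices. An epoch removes $O(\log^2N)$ vertices, so if the process reaches $\G_\omega$ then $|V(\G_\omega)|\geq\omega$.

\begin{lem}\label{reduction}
With probability $1-O(\omega^{-0.9})$ the process reaches $\G_\omega$ through successful epochs.
\end{lem}
\begin{proof}
An epoch that starts with $N>2\omega$ vertices and $m$ edges has $\omega<m\le2N$. Different epochs have different values of $m$. By Lemma \ref{epoch}, the probability that one of them does not succeed is $\sum_{m>\omega}O(m^{-1.9})$.
\end{proof}

On this event {\sc Reduce} reaches $\G_\omega$ by clean rounds. Whatever it does afterwards, Lemma \ref{clean} shows that the final matching misses at most $2\omega$ vertices. Taking $\omega=\log n$ proves Theorem \ref{main}(a).

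\subsection{A perfect matching in linear time}
The remaining ingredient is proved in Section \ref{existence}.

\begin{thm}\label{exists}
A uniform graph on $N$ vertices with degrees in $\{3,4\}$ has a (near) perfect matching with probability $1-O(1/N)$.
\end{thm}

Put $\omega=n^{2/3}$. The modified algorithm runs {\sc Reduce} as far as $\G_\omega$, finds a maximum matching of $\G_\omega$ by \cite{MV} in time $O(\omega^{3/2})=O(n)$, and applies {\sc Construct}. If this has not produced a (near) perfect matching within $Cn$ steps, for a large constant $C$, it applies \cite{MV} to $G$ instead. The output is always a maximum matching.

In the redrawn process $\G_\omega$ is uniform given the records. Hence, by Lemmas \ref{clean} and \ref{reduction} and Theorem \ref{exists}, the first attempt, if allowed to finish, gives a (near) perfect matching with probability $1-O(n^{-0.6})$.

To bound its time, store with each point its partner and its cell, and keep the vertices of each degree in an array. A clean round starting from $\G$ handles $O(1)$ vertices, each of degree $O(1+\ex(\G))$. So it can be performed, and later undone, in time $O(1+\ex(\G))$, including the search for the new maximum degree. By Lemma \ref{clean}, a successful epoch of $T$ rounds therefore costs $O(T^2)$.

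We use the Azuma--Hoeffding inequality \cite{Az,H} in this form: if $|X_i|\le b$ and each $X_i$ has conditional mean at most $\mu$ given the past, then
\begin{equation}\label{azuma}
\pr(X_1+\dots+X_t\ge t\mu+s)\le \exp(-s^2/(8b^2t))\qquad(s>0).
\end{equation}
There are at most $2n$ epochs. For each, $T^2=O(\log^4n)$, and $T^2$ has conditional mean $O(1)$ by Lemma \ref{epoch}. By \eqref{azuma} these squares sum to $O(n)$ with probability $1-O(1/n)$.

Thus the algorithm finds a (near) perfect matching within $Cn$ steps with probability $1-O(n^{-0.6})$. Its expected time is $O(n)+O(n^{-0.6}n^{3/2})=O(n)$. This proves Theorem \ref{main}(b).

\section{Proofs of Lemmas \ref{round}, \ref{redraw} and \ref{epoch}}\label{proofs}
We begin with the deterministic part. Call a vertex $v$ \emph{sparse} if every connected subgraph that contains $v$ and has at most 11 vertices contains at most one cycle.

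\begin{lem}\label{local}
Let $\G$ be loopless with minimum degree at least $3$. If the vertex $v$ chosen in (R3) is sparse, then the round is clean.
\end{lem}
\begin{proof}
Summing degrees gives the count we need:
\begin{quote}
$(*)$ If a connected set of $k$ vertices spans a tree, at least $k+2$ edges leave it. If it spans exactly one cycle, at least $k$ edges leave it.
\end{quote}
Suppose an auto correction occurs. As $v$ is sparse, $uv$ is not a triple edge, so $u,v,w$ are distinct. By $(*)$ the new vertex has degree at least 3, and the round ends.

Suppose there is no auto correction, and that $j\le4$ good contractions have been made so far. Regard each current vertex as a \emph{block} of vertices of $\G$. Blocks have odd size and are connected in $\G-e$. A singleton block other than $u,v$ still has degree at least 3. So, inductively, every center and every non-singleton block contains an end of $e$. The blocks containing $u$ and $v$ form a connected set of at most $2+2j\le10$ vertices of $\G$. This set spans at most one cycle, even after a neighboring singleton is added.

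The degree of a block is the number of edges other than $e$ that leave it. By $(*)$, a block of size $k\ge3$ has degree at least 2, with equality only if $k=3$ and the block spans a cycle. Hence the round is either over, or continues with (R2) at a center $y$ that is a single end of $e$ or a block of size 3 spanning a cycle.

We claim that this contraction is good. Otherwise both edges at $y$ lead to one block $z$, and they close a cycle in $y\cup z$. If $|y|=3$, there is a second cycle inside $y$. If $|y|=1$, then $z$ is not a singleton, because no auto correction occurred. So $z$ contains the other end of $e$, and $e$ is a third edge from $y$ to $z$. Either way $y\cup z$ spans two cycles, a contradiction.

Finally, each end of $e$ lies in at most two centers, one of size 1 and one of size 3. So there is no fifth contraction.
\end{proof}

The only probability estimate in this section comes from a standard switching, in the manner of McKay \cite{McK}.

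\begin{lem}\label{pairs}
In a uniform graph with $m$ edges and maximum degree $\Delta$, any $k<m-\Delta$ given disjoint pairs of points are all edges with probability at most $(2m-2\Delta-2k)^{-k}$.
\end{lem}
\begin{proof}
Take a loopless pairing containing the pair $xy$. There are at least $2m-2\Delta-1$ points $z\ne y$ such that $z$ is outside the cell of $x$ and its partner $z'$ is outside the cell of $y$. Replacing $xy,zz'$ by $xz,yz'$ gives a loopless pairing without $xy$, from which the original pairing and $z$ can be recovered. So $xy$ has probability at most $1/(2m-2\Delta)$. Given that $xy$ is present, the rest of the pairing is uniform, and we iterate.
\end{proof}

Let $\G$ be admissible and uniform, so that $\Delta=\tO(1)$ and $2m\ge3N$. The choice of $v$, and of the point of $e$ at $v$, is independent of the pairing. For $b\in\{0,1\}$, Lemma \ref{pairs} bounds the probability that $v$ lies in a subgraph with $k\le11$ vertices and $k+b$ edges by
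\begin{equation}\label{cycles}
\sum_{k\le11}N^{k-1}(11\Delta)^{2(k+b)}(2m-2\Delta-24)^{-(k+b)}=\tO(N^{-1-b}).
\end{equation}

\subsection{Proof of Lemma \ref{round}}
Part (a) follows from Lemma \ref{local} and \eqref{cycles} with $b=1$.

For (b), note that $d(v)\ge5$, so deleting $e$ lowers the excess by at least one. By \eqref{cycles} with $b=0$, with probability $1-o(1)$ no connected subgraph on at most 11 vertices contains both $v$ and a cycle. Assume this. If $d(u)\geq4$, the round ends. If $d(u)=3$, then $u$ is contracted with its other two neighbors $x,x'$ into a vertex of degree $d(x)+d(x')-2\ge4$, and the round ends. The new vertex has excess $(d(x)-3)+(d(x')-3)$. So the contraction raises the excess by the number of vertices among $x,x'$ of degree at least 4.

Thus $\xi\le-1+Z$, where $Z=0$ if $d(u)\geq4$, and otherwise $Z$ counts the edges other than $e$ from $u$ to vertices of degree at least 4. Let $p$ be the proportion of points lying in cells of size 3. By Lemma \ref{pairs} with $k=2$,
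\[
\E Z\le(1+o(1))\,2p(1-p)\le\tfrac12+o(1).
\]
Since $\xi\le8$ always, the excluded event contributes $o(1)$ to $\E\xi$. \qed

\subsection{Proof of Lemma \ref{redraw}}
A clean record determines the deleted pairs and the cells of $\G'$. Completing these pairs by any loopless pairing of those cells gives a possible value of $\G$. The random choices in the round depend only on the sizes of cells. A contraction depends only on the edges at its center and among the merged vertices, and all of these are in the record because the completion is loopless. So all completions produce the record with the same probability, except for any that are ruled out by the tests in (R3).

A test at an end $y$ of degree 2 asks whether its two edges are parallel. Contractions delete parallel edges together, so the record settles the test if it deletes either edge. Now $y$ takes part in some contraction, and the first one deletes an edge at $y$ unless it is an auto correction at the other end of $e$. Hence $\G'$ is uniform given the record, and we take $\G^*=\G'$, unless $u$ is tested and an auto correction then occurs at $v$.

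In that case the only completions ruled out are ones in which two specified points have their partners in a common cell. By Lemma \ref{pairs} these form a proportion $O(m\Delta/m^2)=\tO(1/N)$. So we can choose a uniform $\G^*$ that differs from $\G'$ with conditional probability $\tO(1/N)$. This case requires a double edge at $v$, so it has probability $\tO(1/N)$ by \eqref{cycles}. \qed

\subsection{Proof of Lemma \ref{epoch}}
Let $L=\lceil\log^2N\rceil$, with $N$ large. By Lemma \ref{clean}, each round of the epoch starts with at least $N-8L$ vertices and excess at most $8L$, so from an admissible graph. By Lemmas \ref{round}(a) and \ref{redraw}, the probability that some round fails is $\tO(N^{-2})$.

Let $\xi_i$ be the variable $\xi$ for round $i$, and put $\xi_i=-1$ for $i>T$. Then $|\xi_i|\le8$. A round with $i\ge2$ starts with positive excess, so by Lemma \ref{round}(b) the mean of $\xi_i$ given the earlier records is at most $-1/3$. If the first $t\le L$ rounds are clean and all leave positive excess, then $8+\xi_2+\dots+\xi_t>0$. By \eqref{azuma} this has probability $O(e^{-ct})$ for an absolute constant $c>0$. This tail bound gives $\E T^2=O(1)$. With $t=L$ it shows that the epoch runs out of rounds with probability $O(N^{-2})$. \qed

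\section{Existence of a Perfect Matching}\label{existence}
We prove Theorem \ref{exists}. There are $N$ vertices and $m$ edges, with $3N/2\le m\le2N$. As in \cite{AF}, small and large Tutte sets are excluded separately. We prove the next two lemmas for a random pairing in which loops are allowed. It is loopless with probability bounded away from zero, so the lemmas hold for a uniform graph too.

The first lemma collects familiar facts; compare \cite{Iso} for (ii).

\begin{lem}\label{small}
Let $\gamma=2^{-23}$ and fix $\eta>0$. With probability $1-O(1/N)$:
\begin{enumerate}[(i)]
\item every set of $k$ vertices, $1\le k\le\gamma N$, spans fewer than $6k/5$ edges;
\item every set of $k\le N/2$ vertices is left by at least $k/100$ edges;
\item there are at most $\eta N$ vertex-disjoint cycles.
\end{enumerate}
\end{lem}

\begin{lem}\label{hall}
For every $\varepsilon>0$ there is $\eta\in(0,\varepsilon)$ such that, with probability $1-e^{-\Omega(N)}$, there are no disjoint vertex sets $I,W$ for which $|I|\ge\varepsilon N$, $|W|\le|I|+\eta N$, and every edge at $I$ leads to $W$.
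\end{lem}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use this form of the Gallai--Edmonds theorem \cite[Theorem 2.2.3]{D}: every graph $\G$ has a vertex set $W$ such that all $q$ components of $\G-W$ are factor-critical and some matching misses exactly $q-|W|$ vertices.

\begin{proof}[Proof of Theorem \ref{exists}]
Put $\varepsilon=\gamma/802$ and take $\eta$ from Lemma \ref{hall}. Suppose that a loopless $\G$ satisfies the conclusions of both lemmas but has no (near) perfect matching. Then $q\ge w+2$, where $w=|W|$.

Let $U$ be the union of $w+1$ components of $\G-W$, omitting a largest one. Each has at most $N/2$ vertices and at most $4w$ edges leave them in total, so $|U|\le400w$ by (ii). A component with $k$ vertices has $k$ odd. It meets at least $\lceil3k/2\rceil$ edges, and at least 3 when $k=1$, so always at least $6(k+1)/5$. Hence $U\cup W$ spans more than $6|U\cup W|/5$ edges. By (i), $401w>\gamma N$, that is, $w>2\varepsilon N$.

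A factor-critical graph on more than one vertex contains a cycle, since in a tree one could delete the neighbor of a leaf. By (iii), the set $I$ of isolated vertices of $\G-W$ has $|I|\ge w-\eta N\ge\varepsilon N$. This contradicts Lemma \ref{hall}.
\end{proof}

Call a set of points \emph{closed} if it is a union of pairs. A given set of $2a$ points is closed with probability
\begin{equation}\label{closed}
\binom ma\Big/\binom{2m}{2a}\le\binom ma^{-1}.
\end{equation}

\subsection{Proof of Lemma \ref{small}}
We combine \eqref{closed} with $\binom ma\ge\binom Nk\binom{m-N}{a-k}$. The factor $\binom Nk$ pays for the choice of a set $S$ of $k$ vertices.

(i) Let $r=\lceil k/5\rceil$. A violating set $S$ contains a closed set of $2(k+r)$ points, which can be chosen in at most $2^{4k}\le2^{20r}$ ways. Since $\binom{m-N}{r}\ge(N/2r)^r$, the probability of a violation is at most
\[
5\sum_{1\le r\le\gamma N}(2^{21}r/N)^r=O(1/N).
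\]

(ii) For $k\le\gamma N$, part (i) gives at least $3k/5$ edges leaving $S$. Suppose that $\gamma N<k\le N/2$ and fewer than $k/100$ edges leave $S$. Their points in $S$ can be chosen in at most $(400e)^{k/100}\le2^{k/9}$ ways. The other points of $S$ form a closed set, of size $2a$ say. Here $a-k\ge k/3$. Also $m-a\ge3(N-k)/2$, so $(m-N)-(a-k)\ge k/3$. Therefore $\binom{m-N}{a-k}\ge2^{k/3}$, and the total probability is at most $\sum_{k>\gamma N}2^{-2k/9}$.

(iii) Fewer than $\eta N/2$ disjoint cycles can be longer than $2/\eta$. The expected number of cycles of length $\ell\le2/\eta$ is at most $(12N/(2m-2\ell))^\ell=O(1)$. Apply Markov's inequality. \qed

\subsection{Proof of Lemma \ref{hall}}
Fix the total degree $k$ of $I$, so that $3\varepsilon N\le k\le m$. Consider the triples $(I,W,J)$ in which $I,W$ are disjoint, $I$ has total degree $k$, $|W|\le|I|+\eta N$, and $J$ is a set of $k$ points of $W$. We bound the expected number of triples for which the points of $I$ are paired with $J$.

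Define $t>0$ by $t(t+2)=k/(m-k+1)$. Then $t$ is at least a positive constant depending only on $\varepsilon$. Moreover $\binom mk(t(t+2))^k$ is a largest term in the expansion of $(1+t(t+2))^m=(1+t)^{2m}$. Given that $J$ and the points of $I$ together form a closed set, they are paired across with probability $2^k/\binom{2k}k\le(2k+1)2^{-k}$. So by \eqref{closed}, each triple has probability at most
\begin{equation}\label{triple}
(2k+1)2^{-k}\binom mk^{-1}\le O(N^2)\Big(\frac{t(t+2)}2\Big)^k(1+t)^{-2m}.
\end{equation}

To count the triples, let $\lambda\geq1$ and put
\[
f_d=1+\lambda(t/2)^d+\lambda^{-1}(t+3)^d .
\]
Expand $\prod_xf_{d(x)}$, letting the three terms stand for $x\notin I\cup W$, $x\in I$ and $x\in W$. In the last term write $t+3=1+(t+2)$, according to whether a point is outside or inside $J$. Each of our triples then contributes
\[
\lambda^{|I|-|W|}(t/2)^k(t+2)^k\ge\lambda^{-\eta N}\Big(\frac{t(t+2)}2\Big)^k.
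\]
Together with \eqref{triple}, this bounds the expected number by
\begin{equation}\label{product}
O(N^2)\,\lambda^{\eta N}\prod_x\frac{f_{d(x)}}{(1+t)^{d(x)}}.
\end{equation}
Now take $\lambda=2(t+3)^2/t^2$. Then
\begin{align*}
f_3&=1+\tfrac34t(t+1)(t+3)=(1+t)^3-\tfrac14(3t+t^3),\\
f_4&=1+\tfrac58t^2(t+3)^2=(1+t)^4-\tfrac18(32t+3t^2+2t^3+3t^4).
\end{align*}
Every factor of the product in \eqref{product} is thus at most $1-\frac14\big(\frac t{1+t}\big)^4$. Since $t$ is bounded below, this is at most some $\rho<1$, and $\lambda$ is at most some $\Lambda$, where $\rho$ and $\Lambda$ depend only on $\varepsilon$. Choose $\eta\in(0,\varepsilon)$ with $\Lambda^\eta\rho<1$, and sum \eqref{product} over the at most $2N$ values of $k$. \qed

\section{Conclusions and open questions}
The proof bounds the loss at every scale. By Lemma \ref{reduction}, Algorithm 1 leaves more than $s$ vertices uncovered with probability $O(s^{-0.9})$, uniformly in $n$. So $\log n$ in Theorem \ref{main}(a) can be replaced by any function tending to infinity.

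Lemma \ref{local} needs no upper bound on the degrees, but the drift estimate is special to the threshold four. A contraction can raise the excess over a threshold $r$ by $r-2$, and the argument of Anastos \cite{A} for $r$-regular graphs has to follow the degree distribution. Is there an equally short proof in that case? One would also like such an analysis on $G_{n,m}$, the setting of \cite{KS}.

\begin{thebibliography}{99}
\bibitem{A} M. Anastos, Finding perfect matchings in random regular graphs in linear time, arXiv:1811.11035 (2018).
\bibitem{AF} M. Anastos and A. Frieze, Finding perfect matchings in random cubic graphs in linear expected time, arXiv:1808.00825 (2018).
\bibitem{AFP} J. Aronson, A. Frieze and B. Pittel, Maximum matchings in sparse random graphs: Karp--Sipser revisited, \emph{Random Structures and Algorithms} 12 (1998).
\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Mathematical Journal} 19 (1967).
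\bibitem{BF} T. Bohman and A. Frieze, Karp--Sipser on random graphs with a fixed degree sequence, \emph{Combinatorics, Probability and Computing} 20 (2011).
\bibitem{Bol} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European Journal of Combinatorics} 1 (1980).
\bibitem{Iso} B. Bollob\'as, The isoperimetric number of random regular graphs, \emph{European Journal of Combinatorics} 9 (1988).
\bibitem{CFP} P. Chebolu, A. Frieze and P. Melsted, Finding a maximum matching in a sparse random graph in $O(n)$ expected time, \emph{Journal of the ACM} 57 (2010).
\bibitem{D} R. Diestel, \emph{Graph Theory}, fifth edition, Springer.
\bibitem{FRS} A. Frieze, A. J. Radcliffe and S. Suen, Analysis of a simple greedy matching algorithm on random cubic graphs, \emph{Combinatorics, Probability and Computing} 4 (1995).
\bibitem{H} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{Journal of the American Statistical Association} 58 (1963).
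\bibitem{KS} R. M. Karp and M. Sipser, Maximum matchings in sparse random graphs, \emph{Proceedings of the 22nd IEEE Symposium on Foundations of Computer Science} (1981).
\bibitem{McK} B. D. McKay, Subgraphs of random graphs with specified degrees, \emph{Congressus Numerantium} 33 (1981).
\bibitem{MV} S. Micali and V. V. Vazirani, An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs, \emph{Proceedings of the 21st IEEE Symposium on Foundations of Computer Science} (1980).
\bibitem{OAI} OpenAI, Almost-linear-time maximum-cardinality matching in general graphs, preprint, \texttt{github.com/openai/math} (2026).
\end{thebibliography}
\end{document}
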